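\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\AutS}{\mathbf{Aut}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\id}{\mathrm{id}}

\title{Automorphism groups of isotopes of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gordeev and Popov that every linear
algebraic $k$-group is the automorphism group of a finite dimensional simple
algebra over $k$. The algebra is a full matrix algebra with the new product
$x*y=P(xy)$, where $P$ is an invertible linear operator. The proof works over
every field $k$ and for every affine group scheme of finite type.
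\end{abstract}

\maketitle

\section{Introduction}

Unless the contrary is stated, algebras are not assumed to be associative or to
have an identity. An algebra is \emph{simple} if its multiplication is nonzero
and it has no two-sided ideals other than $0$ and itself. It is \emph{absolutely
simple} if it stays simple under every extension of the ground field.

Let $k$ be a field and let $K$ be an algebraically closed field containing $k$.
For a finite dimensional algebra $A$ over $k$, the automorphism group
$\Aut(A_K)$ of $A_K:=A\otimes_kK$ is a linear algebraic group. Gordeev and Popov
\cite[Theorem 1]{GP} proved that every linear algebraic $k$-group $G$ arises in
this way from a simple algebra, provided that $k$ has enough elements; their
bound depends on $G$. They first present $G$ as the normalizer, in a special
linear group, of a subspace of a tensor power. They then build four auxiliary
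algebras to turn this normalizer into an automorphism group, and a fifth to
achieve simplicity.

Perepechko \cite{Pe} proved an analogue for affine algebraic monoids. Adapting
the constructions of \cite{GP} and \cite{Pe}, Milne \cite[Theorem 1]{M} showed
that every affine group scheme of finite type over a field with at least $8$
elements is the automorphism group scheme of a finite dimensional algebra.
Simplicity is not part of that statement. Both \cite{GP} and \cite{M} separate
the summands of the algebra by distinct eigenvalues of an operator of right
multiplication, and this is why small fields are excluded. For finite abstract
groups, simple algebras over every field were recently constructed in
\cite[Theorem 10]{KMV}.

The purpose of this paper is to give a simpler proof of the theorem of Gordeev
and Popov. It needs no assumption on the field.

\begin{theorem}\label{t1}
Let $k$ be any field and let $G$ be a linear algebraic $k$-group. Then there is
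a finite dimensional absolutely simple algebra $A$ over $k$ such that
$\Aut(A_K)$ is defined over $k$ and is $k$-isomorphic to $G$.
\end{theorem}

We deduce it from a more precise statement.

\begin{theorem}\label{t2}
Let $G$ be an affine group scheme of finite type over a field $k$. Then there
are an integer $q$ and an invertible linear operator $P$ on the matrix algebra
$\M_q(k)$ such that the vector space $\M_q(k)$ with the product
\[
x*y:=P(xy)
\]
is an absolutely simple algebra whose automorphism group scheme is isomorphic
to $G$.
\end{theorem}

The two corollaries and the second theorem in the introduction of \cite{GP}
therefore hold over all fields as well.

\begin{corollary}\label{c1}
If $G$ is a linear algebraic $k$-group and $A$ is the algebra given by
Theorem~\ref{t2}, then $\Aut(A_F)\cong G(F)$ for every field extension $F/k$. In
particular, every finite abstract group is isomorphic to $\Aut(A_F)$ for one
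simple $k$-algebra $A$ and all $F$.
\end{corollary}

\begin{corollary}\label{c2}
Every linear algebraic $k$-group is $k$-isomorphic to the $\GL(V_K)$-stabilizer
of a tensor in $V^*\otimes V^*\otimes V$, for some finite dimensional vector
space $V$ over $k$.
\end{corollary}

The idea is to work with familiar associative algebras carrying linear
operators, and to give up associativity only in the last step. In Section 2 we
present $G$ as the group of automorphisms of a commutative algebra that commute
with finitely many operators. In Section 3 we replace this algebra by a matrix
algebra, and the operators by a single invertible operator $P$. In Section 4 we
absorb $P$ into the product; simplicity is then inherited from the matrix
algebra. Section 5 combines these steps. The argument uses neither Chevalley's
theorem nor embeddings of modules in tensor powers, and there are no eigenvalues
to choose and no multiplication tables to check. Apart from Hilbert's basis
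theorem, Yoneda's lemma and elementary facts about matrix algebras, we quote
only that every affine group scheme of finite type over a field is a closed
subgroup of some $\GL_m$ \cite[3.4]{W}.

Several ingredients have earlier sources. Recording equations in a truncated
graded algebra is an idea of \cite[Section 2]{GP}. Proposition \ref{p1} is a
finite dimensional form of the classical fact that the automorphisms of $k[G]$
commuting with left translations are the right translations; cf.\
\cite[2.5]{Sp}. The operator $P$ is a block companion matrix. The product
$P(xy)$ is an isotope in the sense of Albert \cite{A}. The behaviour of
simplicity under isotopy is a classical subject \cite{A}, \cite{B}, and the
substitution of $1$ in the proof of Proposition \ref{p5} is a standard device of
that theory; cf.\ \cite{D}. What appears to be new is the use of isotopes for
this problem, together with the reduction in Section 3 that makes it possible.

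\medskip
\noindent\emph{Notation and conventions.}

$\bullet$ $R$ always denotes a commutative associative $k$-algebra with $1$. For
a vector space $V$ over $k$ we put $V_R:=V\otimes_kR$. A $k$-linear map and its
$R$-linear extension are denoted by the same letter.

$\bullet$ Let $B$ be a finite dimensional algebra over $k$ and let $T$ be a set
of linear operators on $B$. We denote by $\AutS(B;T)$ the closed subgroup scheme
of $\GL(B)$ whose $R$-points are the automorphisms of the $R$-algebra $B_R$ that
commute with every element of $T$. If $T$ is empty, this is the automorphism
group scheme $\AutS(B)$.

$\bullet$ By Yoneda's lemma, a family of group isomorphisms on $R$-points that
is natural in $R$ is an isomorphism of group schemes. All the maps below are
given by formulas that are natural in $R$, so in each proof we fix $R$.

$\bullet$ If $U$ is an algebra and $u\in U$, then $\mu_u$ is the operator
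$v\mapsto uv$.

\section{Algebraic groups and commutative algebras with operators}

Let $G$ be an affine group scheme of finite type over $k$, and let $H:=k[G]$,
with comultiplication $\Delta$ and counit $\varepsilon$. A point $g\in G(R)$ is
a homomorphism of $R$-algebras $H_R\to R$. Embed $G$ in some $\GL_m$, and let
$X\subseteq H$ be the linear span of $1$, the matrix entries and $\det^{-1}$.
Then
\[
\dim X<\infty,\qquad 1\in X,\qquad X\text{ generates }H,\qquad
\Delta(X)\subseteq X\otimes X .
\]

For $g\in G(R)$ let $\rho_g:=(\id\otimes g)\Delta$ be the right translation by
$g$. This defines an action of $G(R)$ on $H_R$ by algebra automorphisms, and
$X_R$ is stable. For $\lambda\in X^*$ let $\ell_\lambda$ be the operator
$(\lambda\otimes\id)\Delta$ on $X$. By coassociativity and the counit axiom, the
following identities hold on $X_R$:
\begin{equation}\label{e:hopf}
\rho_g\ell_\lambda=\ell_\lambda\rho_g,\qquad \varepsilon\rho_g=g,\qquad
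\varepsilon\ell_\lambda=\lambda,\qquad \ell_\varepsilon=\id .
\end{equation}

\medskip
\noindent\emph{Algebra $U$.}
Fix a basis $x_1,\dots,x_s$ of $X$. By Hilbert's basis theorem, there is an
integer $d\geqslant1$ such that the ideal of polynomial relations among
$x_1,\dots,x_s$ in $H$ is generated by relations of degree at most $d$. Let $z$
be a variable, and put
\[
U:=\bigoplus_{i=0}^{d}X^iz^i\ \subseteq\ H[z]/(z^{d+1}),
\]
where $X^0:=k$ and $X^i$ is the span of the products of $i$ elements of $X$.
This is a finite dimensional commutative associative algebra. It is generated by
$1$ and $Xz$, and it contains $z$.

For $\lambda\in X^*$ define an operator $a_\lambda$ on $U$ by
\[
a_\lambda(xz):=\ell_\lambda(x)z\ \text{ for }x\in X,\qquad
a_\lambda(X^iz^i):=0\ \text{ for }i\neq1 .
\]
Let $T$ consist of $\mu_z$ and the $a_\lambda$ with $\lambda$ in a fixed basis
of $X^*$. Since $a_\lambda$ is linear in $\lambda$, an operator commuting with
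$T$ commutes with every $a_\lambda$.

\begin{proposition}\label{p1}
$G\cong\AutS(U;T)$.
\end{proposition}

\begin{proof}
Let $g\in G(R)$ act on $U_R\subseteq H_R[z]/(z^{d+1})$ by applying $\rho_g$ to
the coefficients. By \eqref{e:hopf}, this action commutes with $T$. It is
faithful, because $g=\varepsilon\rho_g$ on $X$ and $X$ generates $H$.

Now let $\gamma$ be any automorphism of $U_R$ commuting with $T$. Then
$\gamma(z)=\gamma\mu_z(1)=\mu_z\gamma(1)=z$. Also $\gamma$ commutes with
$a_\varepsilon$, which is the projection onto $X_Rz$. Hence
$\gamma(xz)=\delta(x)z$ for an $R$-linear operator $\delta$ on $X_R$, and
$\delta$ commutes with every $\ell_\lambda$.

Let $f$ be a relation of degree at most $d$ among the $x_i$, and let $\tilde f$
be its homogenization to degree $d$. In $U$ we have
\[
\tilde f(z,x_1z,\dots,x_sz)=f(x_1,\dots,x_s)z^d=0 .
\]
Applying $\gamma$ gives $f(\delta x_1,\dots,\delta x_s)z^d=0$, that is,
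$f(\delta x_1,\dots,\delta x_s)=0$ in $H_R$. Applying $\varepsilon$ gives
$f(\varepsilon\delta x_1,\dots,\varepsilon\delta x_s)=0$ in $R$. By the choice
of $d$, there is therefore a point $g\in G(R)$ with $g=\varepsilon\delta$ on
$X_R$. For every $\lambda\in X^*$, \eqref{e:hopf} yields
\[
\lambda\delta=\varepsilon\ell_\lambda\delta=\varepsilon\delta\ell_\lambda
=g\ell_\lambda=\varepsilon\rho_g\ell_\lambda=\varepsilon\ell_\lambda\rho_g
=\lambda\rho_g .
\]
Thus $\delta=\rho_g$ on $X_R$. So $\gamma$ and the action of $g$ agree on the
generators of $U_R$, and hence everywhere.
\end{proof}

\section{Matrix algebras with operators}

\noindent\emph{Algebra $\End(U)$.}
Let $U$ be a nonzero finite dimensional associative algebra with $1$, and let
$T$ be a finite set of linear operators on $U$. Put $C:=\End(U)$, the algebra of
all linear operators on $U$. Let $T'$ consist of the following operators on $C$:
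\[
\theta\colon c\mapsto\mu_{c(1)},\qquad\text{and}\qquad
c\mapsto ac\ \text{ for }a\in T .
\]

\begin{proposition}\label{p2}
Sending $\gamma$ to the map $c\mapsto\gamma c\gamma^{-1}$ gives an isomorphism
$\AutS(U;T)\cong\AutS(C;T')$.
\end{proposition}

\begin{proof}
Conjugation by $\gamma$ commutes with $c\mapsto ac$ if and only if $\gamma$
commutes with $a$. So it suffices to show that conjugation identifies the
automorphisms of $U_R$ with the automorphisms of $C_R=\End_R(U_R)$ that commute
with $\theta$.

An automorphism $\gamma$ of $U_R$ satisfies $\gamma(1)=1$ and
$\gamma\mu_u\gamma^{-1}=\mu_{\gamma(u)}$. Hence conjugation by $\gamma$ commutes
with $\theta$ and determines $\gamma$.

Conversely, let $\beta$ be an automorphism of $C_R$ commuting with $\theta$. The
image of $\theta$ is the subalgebra $\{\mu_u\mid u\in U_R\}\cong U_R$, and
$\beta$ maps it onto itself. So there is an automorphism $\gamma$ of $U_R$ with
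$\beta(\mu_u)=\mu_{\gamma(u)}$. The equality $\theta\beta(c)=\beta\theta(c)$ now
says that $\beta(c)(1)=\gamma(c(1))$ for all $c\in C_R$. Replacing $c$ by
$c\mu_u$, we get $\beta(c)(\gamma(u))=\gamma(c(u))$ for all $u\in U_R$. That is,
$\beta(c)=\gamma c\gamma^{-1}$.
\end{proof}

\noindent\emph{Operator $P$.}
Let $C$ be a nonzero finite dimensional associative algebra with $1$, and let
$T'=\{t_1,\dots,t_r\}$ be a set of linear operators on $C$. Choose $n\geqslant2$
with $N:=n^2-1\geqslant r$, and put $t_i:=0$ for $r<i\leqslant N$. Fix a basis
$b_0,\dots,b_N$ of $\M_n(k)$ in which $b_0=1$ and $b_1$ is a diagonal matrix
unit. On the algebra $B:=C\otimes\M_n(k)$ define a linear operator $P$ by
\begin{equation}\label{e:P}
\begin{aligned}
P(c\otimes b_i)&:=c\otimes b_{i+1}\qquad\text{for }0\leqslant i<N,\\
P(c\otimes b_N)&:=c\otimes b_0+\textstyle\sum_{i=1}^{N}t_i(c)\otimes b_i .
\end{aligned}
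\end{equation}

\begin{proposition}\label{p3}
The operator $P$ is invertible, and $P(1)$ is a nonzero idempotent. The map
$\beta\mapsto\beta\otimes\id$ is an isomorphism $\AutS(C;T')\cong\AutS(B;\{P\})$.
\end{proposition}

\begin{proof}
By \eqref{e:P}, the image of $P$ contains $C\otimes b_i$ for $i\geqslant1$, and
then also $C\otimes b_0$. So $P$ is invertible. The element $P(1)=1\otimes b_1$
is a nonzero idempotent.

Let $\sigma$ be an automorphism of $B_R$ commuting with $P$. It fixes $1$, so it
fixes $P^i(1)=1\otimes b_i$ for $0\leqslant i\leqslant N$. Thus $\sigma$ is the
identity on $1\otimes\M_n(k)$, and it maps the centralizer $C_R\otimes1$ of this
subalgebra onto itself. Therefore $\sigma=\beta\otimes\id$ for a unique
automorphism $\beta$ of $C_R$. Finally, \eqref{e:P} shows that an automorphism
of the form $\beta\otimes\id$ commutes with $P$ if and only if $\beta$ commutes
with every $t_i$.
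\end{proof}

\section{Simple algebras}

\noindent\emph{Algebra $A(B,P)$.}
Let $B=\M_q(k)$ with $q\geqslant1$, and let $P$ be an invertible linear operator
on $B$. We denote by $A(B,P)$ the vector space $B$ with the product
$x*y:=P(xy)$. Juxtaposition continues to mean the matrix product.

\begin{proposition}\label{p4}
The algebra $A(B,P)$ is absolutely simple.
\end{proposition}

\begin{proof}
The construction commutes with field extensions, so it is enough to prove
simplicity. We have $1*1=P(1)\neq0$. Let $I$ be an ideal of $A(B,P)$, and let
$BI$ be the span of the matrix products $xy$ with $x\in B$, $y\in I$. Then
$I\subseteq BI$ and $P(BI)\subseteq I$. As $P$ is injective,
$\dim BI\leqslant\dim I$, so $BI=I$. In the same way $IB=I$. Thus $I$ is an
ideal of the matrix algebra $B$, whence $I=0$ or $I=B$.
\end{proof}

\begin{proposition}\label{p5}
If $e:=P(1)$ is a nonzero idempotent of $B$, then
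$\AutS(A(B,P))=\AutS(B;\{P\})$.
\end{proposition}

\begin{proof}
An automorphism of $B_R$ commuting with $P$ clearly preserves the product $*$.
Conversely, let $\sigma$ be an automorphism of $A(B,P)_R$, and put
$\tau:=P^{-1}\sigma P$. Then
\begin{equation}\label{e:iso}
\tau(xy)=\sigma(x)\sigma(y)\qquad\text{for all }x,y\in B_R .
\end{equation}
Put $\omega:=\sigma(1)$. Setting one of the two arguments equal to $1$ gives
$\tau(x)=\omega\sigma(x)=\sigma(x)\omega$. Since $\sigma$ and $\tau$ are
bijective, $\omega$ is a central unit of $\M_q(R)$, that is, a scalar in
$R^\times$. It follows that
\[
\sigma(e)=P\tau(1)=P(\omega^2\cdot1)=\omega^2e .
\]
Now \eqref{e:iso} with $x=y=e$ reads $\omega^3e=\omega^4e$. The matrix $e$ has a
nonzero entry, and this entry lies in the field $k$, so $\omega=1$. Hence
$\tau=\sigma$. This means that $\sigma$ commutes with $P$ and, by \eqref{e:iso},
is an automorphism of $B_R$.
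\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t2}]
Starting from $G$, form $(U,T)$ as in Section 2, and then $(C,T')$ and $(B,P)$
as in Section 3. The algebra $B=\End(U)\otimes\M_n(k)$ is isomorphic to
$\M_q(k)$ with $q=n\dim U$. By Proposition \ref{p3}, the operator $P$ satisfies
the hypotheses of Section 4. So $A:=A(B,P)$ is absolutely simple by Proposition
\ref{p4}, and Propositions \ref{p1}, \ref{p2}, \ref{p3} and \ref{p5} give
\[
G\cong\AutS(U;T)\cong\AutS(C;T')\cong\AutS(B;\{P\})=\AutS(A). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
A linear algebraic $k$-group is the same as an affine group scheme $G$ of finite
type over $k$ such that $G_K$ is reduced. Take $A$ as in Theorem \ref{t2}. Then
$\AutS(A)_K\cong G_K$ is reduced, so it is the closed subgroup $\Aut(A_K)$ of
$\GL(A_K)$ with its structure of a variety. Hence $\Aut(A_K)$ is defined over
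$k$, with $k$-structure $\AutS(A)$, and $G\cong\AutS(A)$ is the required
$k$-isomorphism.
\end{proof}

Corollary \ref{c1} follows by taking $F$-points in $G\cong\AutS(A)$, a finite
abstract group being regarded as a constant $k$-group. For Corollary \ref{c2},
let $V$ be the underlying vector space of $A$ and take the tensor of its
multiplication.

\begin{remark}
The construction is explicit once a presentation of $k[G]$ on the generators
$x_1,\dots,x_s$ is given. Since $T'$ has at most $s+2$ elements, any $n$ with
$n^2\geqslant s+3$ will do. For example, for the additive group, with
$k[G]=k[x]$, one may take $X$ spanned by $1$ and $x$, and $d=1$. Then $\dim U=3$
and $n=3$. So over every field the additive group is the automorphism group of
an isotope of $\M_9(k)$. No attempt has been made to minimize the dimension.
\end{remark}

\end{document}
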